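\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbf{R}}

\title{\textbf{A short proof of Chen's sharp conformally invariant integral inequalities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary, self-contained proof of S.~Chen's sharp extension
inequalities on the unit ball, for the full range of parameters and with all
cases of equality. A two-point rearrangement shows that constant boundary data
maximize every increasing convex functional of a suitably weighted extension.
Uniqueness then reduces to the case of equality in H\"older's inequality. The
limiting inequality of Carleman type and its optimizers follow in the same way.
\end{abstract}

\section{\textbf{Introduction}}

Chen \cite{Chen} found the norms and the maximizers of a family of conformally
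invariant operators that extend functions from the sphere to the ball. The known
proofs have two substantial parts: overcoming the loss of compactness caused by
the conformal group, and classifying the maximizers. We shorten both by viewing
the ball as hyperbolic space. A decreasing radial weight makes the existence of
a maximizer immediate, and reflections force the extension of that maximizer to
be radial. The argument applies to every increasing convex integrand, and this
extra freedom gives the classification.

Throughout, $B_n$ is the unit ball of $\R^n$, $n\ge2$, and $m=n-1$. We write
$\sigma$ for the surface measure on $\partial B_n$ normalized to have mass one,
and $\|f\|_p$ for the norm of $L^p(\sigma)$. Norms that display their domain
refer to the usual Lebesgue or surface measure. Finally,
\[
dV=(1-|x|^2)^{-n}\,dx
\]
is the hyperbolic volume of $B_n$, up to a constant factor. What the method
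gives is easiest to state for harmonic functions, so we begin with that case.

\begin{corollary}\label{cor}
Let $n\ge3$, and let $u\in C(\overline{B_n})$ be harmonic in $B_n$ with
$\int|u|^{\frac{2(n-1)}{n-2}}d\sigma\le1$. If $\Phi:[0,\infty)\to[0,\infty)$ is
convex and strictly increasing, then
\[
\int_{B_n}\Phi\big((1-|x|^2)^{\frac{n-2}{2}}|u|\big)\,dV
\le\int_{B_n}\Phi\big((1-|x|^2)^{\frac{n-2}{2}}\big)\,dV .
\]
\end{corollary}

We now recall Chen's operators. Identify $\R^{n-1}$ with the boundary of the
half-space $\R^n_+=\{z_n>0\}$. For $2-n\le a<1$ put
\[
(P_af)(z)=d_{n,a}\int_{\R^{n-1}}\frac{z_n^{1-a}}{|z-Y|^{n-a}}\,f(Y)\,dY,
\]
with $d_{n,a}$ fixed by the condition $P_a1=1$. Let
\[
\ell(z)=|z+\tfrac12e_n|,\qquad
\phi(z)=\frac{z+\frac12e_n}{\ell(z)^2}-e_n .
\]
The map $\phi$ takes $\R^n_+$ conformally onto $B_n$. For $f$ on $\partial B_n$,
the function $\widetilde P_af$ on $B_n$ is given by
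\begin{equation}\label{def}
(\widetilde P_af)\circ\phi=\ell^{\,n-2+a}\,P_a\big(\ell^{\,2-n-a}f\circ\phi\big).
\end{equation}
The optimizers are expressed through the hyperbolic Poisson kernel
\[
K(x,\xi)=\Big(\frac{1-|x|^2}{|x-\xi|^2}\Big)^{m},
\qquad x\in B_n,\ \xi\in\partial B_n .
\]

\begin{theorem}[Chen]\label{main}
Let $n\ge2$, $2-n<a<1$, $p=\frac{2(n-1)}{n-2+a}$ and $q=\frac{2n}{n-2+a}$. Every
$f\in L^p(\partial B_n)$ satisfies
\[
\|\widetilde P_af\|_{L^q(B_n)}\le S_{n,a}\|f\|_{L^p(\partial B_n)},
\qquad
S_{n,a}=\frac{\|\widetilde P_a1\|_{L^q(B_n)}}{|\partial B_n|^{1/p}}<\infty .
\]
Equality holds if and only if $f=b\,K(y,\cdot)^{1/p}$ for some constant $b$ and
some $y\in B_n$.
\end{theorem}

A conformal self-map $\tau$ of the ball, with boundary Jacobian $J$, acts by
$f\mapsto J^{1/p}f\circ\tau$. Each $K(y,\cdot)$ is such a Jacobian
(Lemma~\ref{refl}), so the optimizers are constant up to a conformal
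transformation.

The endpoint $a=2-n$ involves the function $I_n$ on $B_n$ given by
$I_n\circ\phi=\log\ell^2-P_{2-n}(\log\ell^2)$.

\begin{theorem}\label{limit}
Let $n\ge2$. Every real function $F$ with $e^F\in L^{n-1}(\partial B_n)$
satisfies
\[
\|e^{I_n+\widetilde P_{2-n}F}\|_{L^n(B_n)}\le S_n\|e^F\|_{L^{n-1}(\partial B_n)},
\qquad
S_n=\frac{\|e^{I_n}\|_{L^n(B_n)}}{|\partial B_n|^{1/m}}<\infty .
\]
Equality holds if and only if $F=b+\frac1m\log K(y,\cdot)$ for some constant $b$
and some $y\in B_n$.
\end{theorem}

\section{\textbf{Some related literature}}

For $n=2$, Theorem~\ref{limit} is Carleman's inequality \cite{Car}. Hang, Wang
and Yan \cite{HWY} proved the case $a=0$ of Theorem~\ref{main}. Their inequality
is Corollary~\ref{cor} with $\Phi(t)=t^{2n/(n-2)}$. Chen \cite{Chen} adapted
their argument, which follows Lieb \cite{Lieb}, to all $a$. His proof uses
interpolation in Lorentz spaces, the Riesz rearrangement inequality with its
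cases of equality, the Brezis--Lieb lemma, the Euler--Lagrange equation, and a
classification, taken from \cite{HWY}, of the radial functions that remain radial
after a translation and an inversion.

A second approach solves a subcritical problem and then passes to the critical
exponent. See Hang, Wang and Yan \cite{HWY2}, who use an identity of
Kazdan--Warner type, and also Dou, Guo and Zhu \cite{DGZ}, Gluck \cite{Gl} and
Tian \cite{Ti}. The limit loses the cases of equality, which Gluck recovers by the
method of moving spheres. The inequality in Theorem~\ref{limit} is due to Chen
for $n>2$. He left uniqueness open, and Tian proved it for bounded $F$, again by
moving spheres. Formula \eqref{ball} below also appears in \cite{Ti}. Stability
versions of Theorem~\ref{main}, which take the theorem as an input, are proved in
\cite{FPR,YZ}.

Our proof of Theorem~\ref{main} uses none of these results. Beyond basic
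integration theory, it needs only H\"older's inequality and the weak compactness
of the unit ball of $L^p$. Even the boundedness of $\widetilde P_a$ comes out of
the argument.

\medskip
\textbf{Remark 1.} The ideas that we combine have the following sources.
Approximation by a compact problem is the principle of the subcritical approach.
Two-point rearrangement, or polarization, and its use against a strictly
decreasing radial weight are classical; see \cite{BT,BS}, and \cite{BF} for a
treatment that includes hyperbolic space. Comparing a function with its
inversions underlies the method of moving spheres \cite{LZ} and the proof by
Frank and Lieb \cite{FL} of cases of the sharp Hardy--Littlewood--Sobolev
inequality. The formulation with convex integrands and hyperbolic volume is
modeled on Kulikov's theorem for holomorphic functions \cite{Ku} and on Kalaj's
extension to log-subharmonic functions on hyperbolic space \cite{Ka}, which is
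close to Theorem~\ref{limit}. Those two papers rely on the hyperbolic
isoperimetric inequality, which we do not need. Detecting equality from the
supremum of the transform, and making the integrand affine above that level, are
devices from work on Wehrl-type entropy bounds; see \cite{Fr,NRT}. To our
knowledge, Lemma~\ref{key} and the resulting proof of Chen's theorem are new.

\medskip
\textbf{Remark 2.} Gluck \cite{Gl} treats a two-parameter family of kernels. On
the ball, his inequalities bound $\int|T_pf|^q\,dV$, with $T_p$ as defined below,
for other pairs $1<p<q$. Lemma~\ref{key} shows that constants are extremal for
these as well.

\section{\textbf{Proof of Theorem 1}}

For $1<p<\infty$ and $f\in L^p(\sigma)$, define a continuous function on $B_n$ by
\[
T_pf(x)=\int_{\partial B_n}K(x,\xi)^{1-1/p}f(\xi)\,d\sigma(\xi).
\]
The function $T_p1$ is radial, and $T_p1(0)=1$. We will see at the end of the
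section that $T_p$ is $\widetilde P_a$ multiplied by a radial factor.

We use the hyperbolic reflections that move the origin. These are the inversions
\[
Rx=c+j(x)(x-c),\qquad j(x)=\frac{|c|^2-1}{|x-c|^2},\qquad |c|>1 .
\]
Each $R$ is an involution with conformal factor $j$, and $j\circ R=1/j$.
Expanding the squares gives
\begin{gather}
1-|Rx|^2=j(x)(1-|x|^2),\qquad |Rx-R\xi|^2=j(x)j(\xi)|x-\xi|^2,\label{id1}\\
\frac{|Rx-\xi|^2}{j(x)}-|x-\xi|^2
=(|c|^2-1)\Big(\frac1{j(x)}-1\Big)\Big(\frac1{j(\xi)}-1\Big).\label{id2}
\end{gather}
By \eqref{id1}, $R$ preserves $B_n$, $\partial B_n$ and the measure $V$. Its
Jacobian on $\partial B_n$ is $j^m$. It exchanges $\{j<1\}$ with $\{j>1\}$ and
fixes every point of $\{j=1\}$, a null set for both $V$ and $\sigma$. Put
\[
H=B_n\cap\{j<1\}=\{x\in B_n:|x|<|Rx|\},\qquad \Sigma=\partial B_n\cap\{j<1\}.
\]
For $f\in L^p(\sigma)$ let $f_R=j^{m/p}\,f\circ R$. Then $(f_R)_R=f$ and
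$\|f_R\|_p=\|f\|_p$.

\begin{lemma}\label{refl}
Let $1<p<\infty$ and $f\in L^p(\sigma)$.
\begin{enumerate}
\item[(i)] $T_p(f_R)=(T_pf)\circ R$.
\item[(ii)] If $f_R=-f$ and $f\ge0$ on $\Sigma$, then $T_pf\ge0$ on $H$.
\item[(iii)] If $|x|<|y|<1$, then $Rx=y$ for some $R$. When $x=0$, this $R$ has
boundary Jacobian $j^m=K(y,\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{refl}]
(i) By \eqref{id1},
\begin{equation}\label{cov}
K(Rx,R\xi)=j(\xi)^{-m}K(x,\xi).
\end{equation}
Now substitute $R\xi$ for $\xi$ in the integral defining $T_pf(Rx)$.

(ii) Let $h=f\mathbf 1_\Sigma\ge0$. Then $f=h-h_R$, so
$T_pf(x)=T_ph(x)-T_ph(Rx)$ by (i). For $x\in H$ and $\xi\in\Sigma$ the right
side of \eqref{id2} is positive, which by \eqref{id1} means
$K(x,\xi)>K(Rx,\xi)$. Hence $T_pf(x)\ge0$.

(iii) Let $\theta=(1-|y|^2)/(1-|x|^2)\in(0,1)$, and define $c$ by
$y=\theta x+(1-\theta)c$. Then
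\[
1-\theta=|y|^2-\theta|x|^2=(1-\theta)\big(|c|^2-\theta|x-c|^2\big).
\]
Thus $|c|^2-1=\theta|x-c|^2>0$, so $j(x)=\theta$ and $Rx=y$. If $x=0$, then
\eqref{cov} reads $K(y,R\xi)=j(\xi)^{-m}=j(R\xi)^m$.
\end{proof}

Call $f$ a \emph{bubble} in $L^p$ if $f=b\,K(y,\cdot)^{1/p}$ for a constant $b$
and a point $y\in B_n$. By (iii), $K(y,\cdot)^{1/p}$ is either $1$ or $1_R$.
Consequently $\int K(y,\cdot)\,d\sigma=1$, and by (i),
\begin{equation}\label{bubble}
|T_pf|=T_p1\ \text{ or }\ (T_p1)\circ R
\quad\text{for every bubble $f$ with $\|f\|_p=1$.}
\end{equation}
H\"older's inequality now gives
\begin{equation}\label{holder}
|T_pf(x)|\le\|f\|_p\qquad(x\in B_n),
\end{equation}
and equality at a point $x$ forces $f$ to be a multiple of $K(x,\cdot)^{1/p}$.

\begin{lemma}\label{decay}
Let $2<p<\infty$. Then $T_p1(x)\le C(1-|x|^2)^{m/p}$, with $C=C(n,p)$. If
$\|f\|_p=1$ and $f$ is not a bubble, then $\sup_{B_n}|T_pf|<1$.
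\end{lemma}

\begin{proof}[Proof of Lemma \ref{decay}]
Write $x=(1-\delta)\eta$ with $|\eta|=1$ and $0<\delta\le1$. For
$\xi\in\partial B_n$ we have $\delta+|\xi-\eta|\le3|x-\xi|$. Polar coordinates on
the sphere about $\eta$ therefore give
\[
T_p1(x)\le C\int_0^\infty\Big(\frac{\delta}{(\delta+r)^2}\Big)^{m-m/p}r^{m-1}\,dr
=C'\delta^{m/p}.
\]
The integral converges because $p>2$.

For bounded $f_0$, \eqref{holder} gives
$|T_pf|\le\|f-f_0\|_p+\|f_0\|_\infty T_p1$. Bounded functions are dense in $L^p$,
so $T_pf(x)\to0$ as $|x|\to1$. Thus $|T_pf|$ attains its supremum at some point
of $B_n$, and \eqref{holder} is strict there unless $f$ is a bubble.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
Let $1<p<\infty$, and let $\Phi:[0,\infty)\to[0,\infty)$ be convex and strictly
increasing. If $\|f\|_p\le1$, then
\[
\int_{B_n}\Phi(|T_pf|)\,dV\le\int_{B_n}\Phi(T_p1)\,dV .
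\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{key}]
Fix $\varepsilon>0$. The weight $\psi(x)=e^{-\varepsilon/(1-|x|)}$ is
$V$-integrable and strictly decreasing in $|x|$. Consider
\[
E(g)=\int_{B_n}\Phi(T_pg)\,\psi\,dV
\quad\text{on}\quad \mathcal C=\{g\ge0:\|g\|_p\le1\}.
\]
The set $\mathcal C$ is weakly sequentially compact. If $g_k\rightharpoonup g$ in
$\mathcal C$, then $T_pg_k\to T_pg$ pointwise, so $E(g_k)\to E(g)$ by
\eqref{holder} and dominated convergence. Hence $E$ has a maximizer $g$. We claim
that $u=T_pg$ is radial.

Fix a reflection $R$ and put
\[
\hat g=\begin{cases}\max(g,g_R)&\text{on }\Sigma,\\
\min(g,g_R)&\text{on }\partial B_n\setminus\Sigma,\end{cases}
\qquad v=T_p\hat g .
\]
The function $(\hat g)_R$ is given by the same formula with max and min
exchanged. So at each point the pair $\hat g,(\hat g)_R$ is a permutation of the
pair $g,g_R$. Adding $p$-th powers and integrating shows that
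$\hat g\in\mathcal C$. We also have $\hat g+(\hat g)_R=g+g_R$, so both
$\hat g-g$ and $\hat g-g_R$ satisfy the hypotheses of Lemma~\ref{refl}(ii). Parts
(i) and (ii) of that lemma yield
\begin{equation}\label{two}
v+v\circ R=u+u\circ R,\qquad v\ge\max(u,u\circ R)\quad\text{on }H .
\end{equation}
Let $D=\Phi(v)-\Phi(u)$. By \eqref{two}, on $H$ we have $D\ge0$ because $\Phi$
increases, and $D+D\circ R\ge0$ because $\Phi$ is convex. Since $g$ is a
maximizer and $R$ preserves $V$,
\[
0\ge E(\hat g)-E(g)=\int_H\big(D\psi+(D\psi)\circ R\big)\,dV
\ge\int_HD\,(\psi-\psi\circ R)\,dV .
\]
But $\psi>\psi\circ R$ on $H$, so the continuous function $D$ vanishes on $H$.
Therefore $u=v\ge u\circ R$ on $H$. This holds for every $R$, so
Lemma~\ref{refl}(iii) gives $u(x)\ge u(y)$ whenever $|x|<|y|$. By continuity the
same is true when $|x|=|y|$, and the claim follows.

A radial function equals its spherical means. Since $K(r\eta,\xi)=K(r\xi,\eta)$
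for $\xi,\eta\in\partial B_n$, Fubini's theorem gives
\[
u(x)=\int u(|x|\eta)\,d\sigma(\eta)=T_p1(x)\int g\,d\sigma\le T_p1(x).
\]
Finally $|T_pf|\le T_p|f|$ and $|f|\in\mathcal C$, so
\[
\int_{B_n}\Phi(|T_pf|)\,\psi\,dV\le E(g)\le\int_{B_n}\Phi(T_p1)\,dV .
\]
Let $\varepsilon\downarrow0$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $x=\phi(z)$ and $\xi=\phi(Y)$ we have
\begin{equation}\label{phi}
1-|x|^2=\frac{2z_n}{\ell(z)^2},\qquad
|x-\xi|=\frac{|z-Y|}{\ell(z)\ell(Y)},\qquad
d\sigma(\xi)=\frac{dY}{|\partial B_n|\,\ell(Y)^{2m}} .
\end{equation}
For $2-n\le a<1$, these turn \eqref{def} into
\begin{equation}\label{ball}
\widetilde P_af(x)=\kappa\int_{\partial B_n}
\frac{(1-|x|^2)^{1-a}}{|x-\xi|^{n-a}}\,f(\xi)\,d\sigma(\xi),
\qquad\kappa=2^{a-1}d_{n,a}|\partial B_n| .
\end{equation}
The exponents of the theorem satisfy $2<p<\infty$, $m/p=n/q=(n-2+a)/2$ and
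$m-m/p=(n-a)/2$. Hence $\widetilde P_af=\kappa(1-|x|^2)^{-n/q}\,T_pf$, and
\[
\int_{B_n}|\widetilde P_af|^q\,dx=\kappa^q\int_{B_n}|T_pf|^q\,dV .
\]
By Lemma~\ref{decay}, $(T_p1)^q\le C^q(1-|x|^2)^n$, so this quantity is finite
for $f=1$.

By homogeneity we may assume $\|f\|_p=1$. If $f$ is a bubble, equality holds in
the theorem by \eqref{bubble}. If not, Lemma~\ref{decay} provides $M\in(0,1)$
with $|T_pf|^p\le M$. Let $\Psi_M(t)=t^{n/m}$ for $0\le t\le M$, and continue
$\Psi_M$ along its tangent line for $t>M$. Lemma~\ref{key}, applied to the convex
and strictly increasing function $\Phi(t)=\Psi_M(t^p)$, gives
\[
\int_{B_n}|T_pf|^q\,dV=\int_{B_n}\Psi_M(|T_pf|^p)\,dV
\le\int_{B_n}\Psi_M\big((T_p1)^p\big)\,dV<\int_{B_n}(T_p1)^q\,dV .
\]
The last inequality is strict because $\Psi_M(t)<t^{n/m}$ for $t>M$, and
$(T_p1)^p>M$ near the origin.
\end{proof}

\section{\textbf{Proof of Theorem 2}}

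We first express the left side of the inequality as a limit. Adding a constant to
$F$, we may assume that $g=e^{mF}$ has $\int g\,d\sigma=1$. With $K=K(x,\cdot)$,
the quantity
\[
W_pg(x):=\big(T_p(g^{1/p})(x)\big)^p=\Big(\int(g/K)^{1/p}\,K\,d\sigma\Big)^p
\]
is a power mean of $g/K$ for the probability measure $K\,d\sigma$. As
$p\uparrow\infty$, it decreases to the geometric mean
\[
Wg(x):=\exp\int K\log(g/K)\,d\sigma ,
\]
where $e^{-\infty}=0$.

Since $\widetilde P_{2-n}1=1$, formula \eqref{ball} gives
$\widetilde P_{2-n}F=\int KF\,d\sigma$. By \eqref{phi},
\[
\log(1-|x|^2)+\frac1m\log K(x,\xi)
=\log\frac{4z_n^2}{|z-Y|^2}+\log\ell(Y)^2-\log\ell(z)^2 .
\]
Integrate this against $K\,d\sigma=d_{n,2-n}\,z_n^m|z-Y|^{-2m}\,dY$. The first
term on the right gives a finite constant $\gamma_n$, independent of $z$ by
translation and scaling. The other two give $-I_n(x)$. Thus
$(Wg)^{1/m}=e^{-\gamma_n}(1-|x|^2)\,e^{I_n+\widetilde P_{2-n}F}$, and
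\begin{equation}\label{W}
\int_{B_n}e^{n(I_n+\widetilde P_{2-n}F)}\,dx
=e^{n\gamma_n}\int_{B_n}(Wg)^{n/m}\,dV .
\end{equation}

\begin{proof}[Proof of Theorem \ref{limit}]
By Lemma~\ref{decay}, $(W_31)^{n/m}$ is $V$-integrable, so \eqref{W} is finite
for $g=1$. If $g=K(y,\cdot)$ with $y\ne0$, take $R$ with $R0=y$. Then
$W_pg=(W_p1)\circ R$ for every $p$, so $Wg=(W1)\circ R$ and equality holds.

If $g$ is not of the form $K(y,\cdot)$, Lemma~\ref{decay} provides $M\in(0,1)$
with $Wg\le W_3g\le M$. For $p\ge3$, Lemma~\ref{key} gives
\[
\int_{B_n}(Wg)^{n/m}\,dV=\int_{B_n}\Psi_M(Wg)\,dV
\le\int_{B_n}\Psi_M(W_pg)\,dV\le\int_{B_n}\Psi_M(W_p1)\,dV .
\]
The last integrand is dominated by $(W_31)^{n/m}$, so the last integral tends to
$\int\Psi_M(W1)\,dV$ as $p\to\infty$. This is strictly less than
$\int(W1)^{n/m}\,dV$, because $W1$ is continuous and $W1(0)=1>M$. By \eqref{W},
the inequality of the theorem holds and is strict.
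\end{proof}

\section{\textbf{Proof of Corollary 1}}

Take $p=\frac{2(n-1)}{n-2}$ and $f=u|_{\partial B_n}$. Then
\[
K(x,\xi)^{1-1/p}=(1-|x|^2)^{\frac{n-2}{2}}\,\frac{1-|x|^2}{|x-\xi|^n}.
\]
Poisson's formula gives $T_pf=(1-|x|^2)^{\frac{n-2}{2}}u$ and
$T_p1=(1-|x|^2)^{\frac{n-2}{2}}$, so the corollary is a case of
Lemma~\ref{key}.\qed

\end{document}
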